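\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bt}{\tilde{b}}

\begin{document}

\title[The $b$-function of the Space of Cyclic Pairs]{A Short Computation of the $b$-function of the Space of Cyclic Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14F10, Secondary 60B20}


\begin{abstract}
Walters determined the Bernstein-Sato polynomial of the function $\det[v\ Mv\ \ldots\ M^{n-1}v]$ by means of Calogero-Moser shift operators. We give a short, self-contained proof of this result. Both the Bernstein equation and its minimality are read off from one Gaussian integral, which is evaluated by induction on $n$.
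\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex vector space, $D_X$ its ring of differential operators with polynomial coefficients, and $f$ a non-zero polynomial on $X$. Consider the polynomials $b \in \bC[s]$ for which the \textit{Bernstein equation}
\begin{equation}\label{eqn-bernstein}
D f^{s+1} = b(s) f^s
\end{equation}
has a solution $D \in D_X[s]$. They form an ideal, which is non-zero by a theorem of Bernstein \cite{Bern}. Its monic generator is the \textit{$b$-function} of $f$.

From now on we take $X = M_n(\bC) \times \bC^n$ and
\[
f(M,v) = \det [v\ Mv\ \ldots\ M^{n-1}v].
\]
The points where $f \neq 0$ are the \textit{cyclic pairs}. Our purpose is to reprove the following theorem of Walters \cite[Theorem 1.1]{Wal}.

\begin{thm}\label{thm-main}
For every $n \geq 1$, the polynomial $f$ has $b$-function
\[
\bt(s) = \prod_{0 \leq c < d \leq n} (s+1+c/d).
\]
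\end{thm}

The proof in \cite{Wal} is the only one we have found in the literature. It combines a description of the semi-invariants on $X$, a local $b$-function, the radial parts map, a classification of rational shift operators, and Opdam's constant term formula \cite{Op}. For minimality it turns to the analytic continuation of a zeta integral, following Igusa \cite{Igu}. The proof below needs none of these. It uses only linear algebra, the moments of a Gaussian variable, and the invariance of Haar measure.

Several ideas are borrowed, although no result of the following works is assumed. The operator $S = f(\partial)$ is the one used by Walters, and goes back to Sato's theory of prehomogeneous spaces. In that theory, the link between $b$-functions and Gaussian integrals is classical \cite[Chapter 6]{Igu}. The minimality of the polynomial produced by $S$ is an instance of a general result on semi-invariants of multiplicity-free weight, which L\H{o}rincz \cite[Section 1.2]{Lor} deduces from work of Gyoja \cite[Corollary 2.5.10]{Gyo}. Our induction rotates $v$ onto the first coordinate axis. This is one step of the Hessenberg reduction of a Gaussian matrix, as used by Krishnapur and Vir\'ag \cite{KV}. Its algebraic counterparts are the decomposition and slice methods of Sato and Sugiyama \cite{SS} and of L\H{o}rincz \cite{Lor}, which are the closest earlier techniques for $b$-functions. The introduction of \cite{Lor} cites the present example as one investigated with different tools. Finally, the powers of $f$, with the inner product used here, occur in physics as ground states of the Chern-Simons matrix model \cite{KS}.

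What we add is Proposition \ref{prop-key}, together with the observation that this one identity gives the whole theorem. The argument has three steps. We first express the inner product of an arbitrary polynomial with $f^k$ as an average over a single $U(n)$-orbit. We then apply this formula to $S$, and obtain a Bernstein equation for $\bt$. Last, we apply it to the adjoint of any solution $D$ of (\ref{eqn-bernstein}), and find that $\bt$ divides $b$.

Section \ref{sec-pairs} sets up the inner product and a recursion for $f$. The three steps occupy Sections \ref{sec-reduction}, \ref{sec-S} and \ref{sec-min}.

\section{Cyclic Pairs and Gaussian Integrals}
\label{sec-pairs}

We write $X_n$ and $f_n$ when the size matters, and let $X_0$ be a point with $f_0 = 1$. The unitary group $U(n)$ acts on $X$ by $u \cdot (M,v) = (uMu^{-1}, uv)$. The function $f$ is homogeneous of degree $n$ in $v$, and
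\[
f(u \cdot x) = \det(u) f(x).
\]

\begin{lem}\label{lem-recursion}
Let $M = \begin{pmatrix} * & * \\ w & N \end{pmatrix}$ with $(N,w) \in X_{n-1}$. Then $f_n(M,e_1) = f_{n-1}(N,w)$. In particular, $f_n(M,e_1)$ does not depend on the first row of $M$.
\end{lem}

\begin{proof}
Write $\xi'$ for the vector $\xi \in \bC^n$ with its first coordinate $\xi_1$ deleted. Then $(M\xi)' = N\xi' + \xi_1 w$. By induction on $j \geq 1$,
\[
(M^j e_1)' \in N^{j-1}w + \mathrm{span}(w, Nw, \ldots, N^{j-2}w).
\]
Expand $f_n(M,e_1)$ along its first column $e_1$, and remove the lower terms by column operations.
\end{proof}

Call a vector, a matrix, or a point of $X$ \textit{Gaussian} if its coordinates are independent, each with density $\pi^{-1}e^{-|t|^2}$ on $\bC$. This distribution is preserved by unitary linear maps. For $p,q \in \bC[X]$ and $x$ Gaussian, set
\[
\langle p,q \rangle = \bE\big[\, p(x) \overline{q(x)} \,\big].
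\]
This is the Fischer-Bargmann inner product \cite{Bar}. For one coordinate $t$, polar coordinates give $\bE[t^i \bar t^{\,j}] = i!\,\delta_{ij}$. We use three standard facts, of which the first two follow at once from this formula.

\begin{enumerate}
\item[(G1)] The monomials are orthogonal and $\langle x^\alpha, x^\alpha \rangle = \alpha!$. Hence $\partial/\partial x_i$ is adjoint to multiplication by $x_i$.
\item[(G2)] The mean of a polynomial in Gaussian coordinates, not involving their conjugates, is its value at $0$.
\item[(G3)] The length $r$ of a Gaussian vector in $\bC^n$ has $\bE[r^{2m}] = (m+n-1)!/(n-1)!$, since $r^2$ has density $\tau^{n-1}e^{-\tau}/(n-1)!$ on $(0,\infty)$.
\end{enumerate}

\section{Unitary Reduction}
\label{sec-reduction}

Let $z_n = (J,e_1) \in X_n$, where $Je_i = e_{i+1}$ for $i<n$ and $Je_n = 0$. Then $f(z_n) = 1$, so $f(u \cdot z_n) = \det(u)$ has modulus one for all $u \in U(n)$. We can therefore define a linear functional on $\bC[X][f^{-1}]$ by
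\[
\AV(h) = \int_{U(n)} h(u \cdot z_n)\, du,
\]
where $du$ is the Haar probability measure.

\begin{prop}\label{prop-key}
For every $p \in \bC[X]$ and every integer $k \geq 0$,
\begin{equation}\label{eqn-key}
\langle p, f^k \rangle = a_n(k) \AV(p f^{-k}), \qquad \text{where} \quad a_n(k) = \prod_{d=1}^n \frac{(dk+d-1)!}{(d-1)!}.
\end{equation}
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=0$ is trivial, so let $n \geq 1$.

By linearity we may take $p$ homogeneous of some degree $j$ in $v$. A scalar matrix $\zeta \in U(n)$ multiplies both $p \bar f^{\,k}$ and $p f^{-k}$ by $\zeta^{j-nk}$, and it preserves the Gaussian and Haar measures. So both sides of (\ref{eqn-key}) vanish unless $j = nk$, which we now assume.

Take a Haar-distributed $u \in U(n)$, a Gaussian matrix $M$, and $r$ as in (G3), all independent. Then $rue_1$ is a Gaussian vector, and $uMu^{-1}$ is a Gaussian matrix for each fixed $u$ and $r$. Thus $u \cdot (M, re_1)$ is a Gaussian point of $X$. Since $p$ and $f^k$ both have degree $nk$ in $v$, we get
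\begin{equation}\label{eqn-polar}
\langle p, f^k \rangle = \bE[r^{2nk}] \int_{U(n)} \det(u)^{-k}\ \bE_M \Big[ p(u \cdot (M,e_1))\ \overline{f(M,e_1)}^{\,k} \Big]\, du.
\end{equation}

Define $\iota : X_{n-1} \to X_n$ by
\[
\iota(N,w) = \left( \begin{pmatrix} 0 & 0 \\ w & N \end{pmatrix}, e_1 \right),
\]
and put $p_u(y) = p(u \cdot \iota(y))$, a polynomial on $X_{n-1}$. By Lemma \ref{lem-recursion}, the first row of $M$ enters (\ref{eqn-polar}) only through $p$. By (G2), averaging over this row sets it to zero. The remaining rows form a Gaussian point of $X_{n-1}$, so the inner expectation in (\ref{eqn-polar}) is $\langle p_u, f_{n-1}^k \rangle$.

For $g \in U(n-1)$, let $\hat g = \diag(1,g) \in U(n)$. Then $\iota(g \cdot z_{n-1}) = \hat g \cdot z_n$, so the induction hypothesis gives
\[
\langle p_u, f_{n-1}^k \rangle = a_{n-1}(k) \int_{U(n-1)} p(u \hat g \cdot z_n) \det(\hat g)^{-k}\, dg.
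\]
Substituting this in (\ref{eqn-polar}), we obtain
\[
\langle p, f^k \rangle = \bE[r^{2nk}]\, a_{n-1}(k) \int_{U(n-1)} \int_{U(n)} p(u \hat g \cdot z_n) \det(u \hat g)^{-k}\, du\, dg.
\]
By invariance of $du$, the inner integral equals $\AV(pf^{-k})$ for every $g$. By (G3), the constant in front is $a_n(k)$.
\end{proof}

\section{The Bernstein Operator $S$}
\label{sec-S}

We now fix $n$ and write $a(k) = a_n(k)$. Put
\[
\beta(s) = \prod_{0 \leq c < d \leq n} \big( d(s+1) + c \big) = \Big( \prod_{d=1}^n d^d \Big)\, \bt(s).
\]
Cancelling factorials gives
\begin{equation}\label{eqn-ratio}
a(k+1) = \beta(k)\, a(k).
\end{equation}

For any $D \in D_X[s]$, the chain rule expresses $D f^s$ as $f^s$ times a polynomial in $s$ with coefficients in $\bC[X][f^{-1}]$, and likewise for $Df^{s+1}$. These expressions remain valid when $s$ is replaced by an integer. Consequently (\ref{eqn-bernstein}) holds if and only if it holds for $s = 0,1,2,\ldots$.

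Let $S = f(\partial)$ be obtained from $f$ by substituting $\partial/\partial x_i$ for each coordinate $x_i$. Since $f$ has real coefficients, (G1) shows that $S$ is adjoint to multiplication by $f$.

\begin{prop}\label{prop-S}
We have $S f^{s+1} = \beta(s) f^s$.
\end{prop}

\begin{proof}
For all $p \in \bC[X]$ and $k \geq 0$, equations (\ref{eqn-key}) and (\ref{eqn-ratio}) give
\[
\langle p, S f^{k+1} \rangle = \langle fp, f^{k+1} \rangle = a(k+1) \AV(p f^{-k}) = \beta(k) \langle p, f^k \rangle.
\]
As $\beta(k)$ is real and $p$ is arbitrary, $S f^{k+1} = \beta(k) f^k$ for every $k \geq 0$.
\end{proof}

\section{Minimality of $\bt$}
\label{sec-min}

\begin{prop}\label{prop-min}
If $D \in D_X[s]$ and $b \in \bC[s]$ satisfy (\ref{eqn-bernstein}), then $\beta$ divides $b$.
\end{prop}

\begin{proof}
Write $D = \sum c_{j\mu\nu}\, s^j x^\mu \partial^\nu$ and set $D^* = \sum \overline{c_{j\mu\nu}}\, s^j x^\nu \partial^\mu$. By (G1), $D^*(k)$ is adjoint to $D(k)$ for each integer $k$. By the chain rule,
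\[
D^* f^s = \Big( \sum_j q_j s^j \Big) f^{s+1}
\]
for finitely many $q_j \in \bC[X][f^{-1}]$, which do not depend on $s$.

Let $k \geq 0$. Taking $p = f^k$ in (\ref{eqn-key}) gives $\langle f^k, f^k \rangle = a(k)$. Applying (\ref{eqn-key}) again, to the polynomial $D^*(k) f^k$ and the exponent $k+1$, we find
\[
\overline{b(k)}\, a(k) = \langle f^k, D(k) f^{k+1} \rangle = \langle D^*(k) f^k, f^{k+1} \rangle = a(k+1) \sum_j \AV(q_j)\, k^j.
\]
Divide by $a(k)$, use (\ref{eqn-ratio}), and conjugate. Then the two sides of
\[
b(s) = \beta(s) \sum_j \overline{\AV(q_j)}\, s^j
\]
agree at every integer $k \geq 0$, so they are equal as polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Propositions \ref{prop-S} and \ref{prop-min}, the ideal of polynomials $b$ admitting a Bernstein equation is generated by $\beta$. Its monic generator is therefore $\bt$.
\end{proof}

\begin{remark}
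For $n = 2$ we have $f = m_{21}v_1^2 + (m_{22}-m_{11})v_1v_2 - m_{12}v_2^2$ and $\beta(s) = (s+1)(2s+2)(2s+3)$. Direct differentiation gives $Sf = 2+1+1+2 = 6 = \beta(0)$, in agreement with Proposition \ref{prop-S}.
\end{remark}

\end{document}
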